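# The rotor model by interpolation: sum rules and nested components without a degree assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Cantini's sum rules and of his formulas for the maximally nested components of the rotor-model ground state, for all the boundary conditions he considered. The proof uses no results on the $O(1)$ loop model, and it proves the degree bound that the original derivation assumes.

## 1. Previous results and what is new

The rotor model of Martins and Nienhuis [MN] is an integrable model of loops in two colours. Batchelor, de Gier and Nienhuis [BGN] observed numbers of alternating sign matrices (ASMs) in its ground state. Cantini [C] introduced spectral parameters and found the sum of the components of the minimal polynomial ground state, as well as its maximally nested components. To my knowledge his is the only derivation. It rests on:

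1. an unproved assumption on the degree of the ground state;
2. the sum rules and recursions of the $O(1)$ model, a separate theorem for each geometry [DZ, DZZ, D];
3. an auxiliary family of components, linked by exchange equations, through which the nested components are reduced in size.

We need none of these. We work from a single formula, (4), for the ground state on certain hypersurfaces. Exactly one term of this formula contributes to a nested component, so one short computation covers all geometries and replaces item 3 (Section 4). Newton interpolation of the same formula proves the sum rule and the degree together, replacing items 1 and 2 (Section 5).

We import only the Yang–Baxter equation, Weyl's formulas, and the known formulas for ASM numbers. The last serve only to name the homogeneous values.

The use of exchange relations and size reduction is due to Di Francesco and Zinn-Justin [DZ] and, for this model, to Cantini. Determining a polynomial from its specialisations is the Izergin–Korepin method. The vanishing property of the characters goes back to Stroganov and Okada [O], and passing from even to odd strips by a limit is familiar from the $O(1)$ model [D]. We prove what we use of these ideas.

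## 2. The model and the theorem

Put $c=e^{\mathrm i\pi/3}$, $q=c^2$, $\omega=e^{\mathrm i\pi/6}$, so that $c^3=-1$ and $1+q=c$. Write
$$\{x\}=x+x^{-1},\qquad \langle z,w\rangle=c^{-1}z+cw .$$

A *pattern* is a noncrossing pairing of sites $1,\dots,N$, with one unpaired line if $N$ is odd. There are three geometries.

- **Disc:** $N$ is even and the sites bound a disc ("PBC even" in [C]).
- **Cylinder:** they bound a punctured disc, and an unpaired line ends at the puncture ("PBC odd" and "PBC$+\infty$").
- **Strip:** they bound a half-plane, and an unpaired line goes to infinity ("CBC").

The first two are *periodic*, with indices read modulo $N$. A *state* is a pair of patterns, one red and one green. A *little arc at $i$* joins $i$ directly to $i+1$, and a *double arc* is a little arc in both colours. The map $\phi_i$ inserts a double arc at $i$.

Let $e_i$ be the Temperley–Lieb generator, with all closed loops of weight 1. Let $a_i,b_i$ be its actions on red and on green. Set
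$$\alpha(x)=\frac{1+qx}{x+q},\qquad \gamma(x)=\alpha(c/x),\qquad R_i(x)=\alpha+\alpha\gamma\,(a_i+b_i)+\gamma\,a_ib_i .$$
Then $\alpha+2\alpha\gamma+\gamma=1$, and $(qw^2-z^2)R_i(w/z)$ is the matrix $\check R_i(z,w)$ of [C]. By [MN],
$$R_i(x)R_{i+1}(xy)R_i(y)=R_{i+1}(y)R_i(xy)R_{i+1}(x).\tag{1}$$
On the eigenspaces $a_i+b_i=0,1,2$, direct substitution gives
$$R_i(w/z)=\frac{\lambda(z,w)}{\lambda(w,z)},\qquad \lambda(z,w)=\langle z,w\rangle,\quad z^2+cw^2,\quad 1\quad\text{respectively}.\tag{2}$$
Thus $R_i(1)=1$, $R_i(c)=a_ib_i$ and $R_i(x)R_i(1/x)=1$. Also $R_i(x)$ has denominator $x^2+c$ and is finite at $0$ and $\infty$.

In each colour, a square tile has type 0 (joining left–top and bottom–right) or type 1 (left–bottom and top–right). A tile with parameter $x$ gives the red–green types $00,01,10,11$ the weights $\alpha,\alpha\gamma,\alpha\gamma,\gamma$. The periodic transfer matrix $T(t)$ adds a row with parameters $t/z_j$. In the strip it adds that row and then a row with parameters $c/(tz_j)$, the two rows being joined at both ends. The *ground state* $P_N(z_1,\dots,z_N)$ is the fixed vector of $T(t)$ whose components sum to 1.

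### The sums

Let $s_N$ and $s'_N$ be the Schur polynomials in $N$ variables with parts $\lfloor (N-j)/2\rfloor$ and $\lceil (N-j)/2\rceil$, $1\le j\le N$. Let $\chi_N$ be the character of $Sp_{2N}$ with parts $\lfloor (N-j)/2\rfloor$. Define $\Psi_N=Z_NP_N$, where:

| geometry | $Z_N$, evaluated at $z_1^2,\dots,z_N^2$ | degree $d$ in each $z_j$ |
|---|---|---|
| disc | $s_N$ | $N-2$ |
| cylinder | $s_Ns'_N$ | $2N-2$ |
| strip | $\chi_N$ | $4\lceil N/2\rceil-4$ |

In the strip, a "polynomial of degree $\le d$" is a Laurent polynomial with exponents in $[-d/2,d/2]$. Multiplying by $\prod z_j^{d/2}$ makes it an ordinary polynomial.

### The nested states

Split the variables into consecutive blocks, possibly empty. A *maximally nested state* $\sigma$ has little arcs exactly at the junctions listed below.

| geometry | blocks | sizes | red | green |
|---|---|---|---|---|
| disc | $u,y,v,y'$ | $k,m,k,m$ | after $u$ and after $v$ | after $y$ and after $y'$ |
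| cylinder | $u,y$ | $k,m$ | after $u$ | after $y$ |
| strip | $u,y,v$ | $k,m,k'$ | after $u$ | after $y$ |

In the strip, $(m,k')$ is $(0,k)$, $(0,k+1)$ or $(1,k)$. These are the three cases of [C]. In the strip we also put
$$\langle z,w\rangle_L=\frac{\langle z,w\rangle\langle z^{-1},w\rangle}{w}=\{z\}+\{qw\},\qquad \langle z,w\rangle_R=\frac{\langle z,w\rangle\langle z,w^{-1}\rangle}{z}=\{w\}+\{z/q\}.$$
In the periodic cases the subscripts $L,R$ are ignored. For blocks, write $\langle u\rangle=\prod_{i<j}\langle u_i,u_j\rangle$ and $\langle u,y\rangle=\prod_{i,j}\langle u_i,y_j\rangle$.

Let $\varepsilon_k=(-1)^{k(k-1)/2}$. For even $k$ let
$$p_k(x)=\prod_{i<j}\frac{x_i^2-x_ix_j+x_j^2}{x_i-x_j}\ \operatorname{Pf}\left(\frac{x_i^2-x_j^2}{x_i^2-x_ix_j+x_j^2}\right)_{i,j\le k}.$$
This is a symmetric polynomial of degree $\le k-1$ in each variable. For odd $k$, let $p_k$ be the coefficient of $x_{k+1}^k$ in $p_{k+1}$.

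**Theorem.**

**(A)** *The components of $\Psi_N$ are coprime polynomials of degree $\le d$ in each variable. Thus $\Psi_N$ is the minimal polynomial ground state, and its components sum to $Z_N$.*

**(B)** *The maximally nested components are $\Psi_\sigma=\Pi\,Q$, where:*

| geometry | $\Pi$ | $Q$ |
|---|---|---|
| disc | $\langle u\rangle\langle y\rangle\langle v\rangle\langle y'\rangle\langle u,y\rangle\langle y,v\rangle\langle v,y'\rangle\langle y',u\rangle$ | $\varepsilon_k\varepsilon_m\,s_{2k}(-u,v)\,s_{2m}(-y,y')$ |
| cylinder | $\langle u\rangle\langle y\rangle\langle u,y\rangle\langle y,u\rangle$ | $3^{-\lfloor N/2\rfloor}p_k(u)\,p_m(y)$ |
| strip | $\langle u\rangle_L\langle u,y\rangle_L\langle y,v\rangle_R\langle v\rangle_R$ | $\varepsilon_k\,\chi_{k+k'}(-u,v)$ |

**(C)** *At $z_1=\dots=z_N=1$ the values are:*

| geometry | sum | $\Psi_\sigma$ |
|---|---|---|
| disc, $N=2n$ | $3^{n(n-1)/2}A(n)$ | $A(k;3)A(m;3)$ |
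| cylinder | $3^{\lfloor (N-1)^2/4\rfloor}A_{HT}(N)$ | $3^{-\lfloor N/2\rfloor}p_k(\mathbf 1)p_m(\mathbf 1)$ |
| strip, $N=2k$ | $3^{k(k-1)}A_V(2k+1)$ | $A_V(2k+1;3)$ |
| strip, $N=2k+1$, $m=1$ | $3^{k^2}N_8(2k+2)$ | $A_V(2k+1;3)$ |
| strip, $N=2k+1$, $m=0$ | $3^{k^2}N_8(2k+2)$ | $3^{k(k-1)/2}A(k+1)$ |

Here $A$, $A_{HT}$, $A_V$ count all, half-turn symmetric and vertically symmetric ASMs, and "$;3$" denotes 3-enumeration. The number $N_8$ counts cyclically symmetric transpose-complement plane partitions.

Apart from normalising constants, we have corrected two slips in [C]. On the odd cylinder the diagram $Y_n$ should be $Y_{n+1}$, as in [DZZ]. The cylinder factorisation also needs an extra factor $1/3$ when $k$ and $m$ are both odd, as $N=2$ already shows.

The papers [BGN, C] also discuss which homogeneous component is smallest, and the greatest common divisor of the homogeneous components. Neither question is proved there or addressed here.

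## 3. The wall formula

For a vector-valued function $F$ put
$$\tau_iF=R_i(z_{i+1}/z_i)\,F(\dots,z_{i+1},z_i,\dots)\qquad(1\le i<N).$$
In the periodic cases let $\tau_0F=\rho F(z_2,\dots,z_N,z_1)$, where $\rho$ rotates site $i$ to $i+1$. Conjugating by $\tau_0$ gives the exchange $\tau_N$ of sites $N$ and $1$. In the strip let $\tau_0$ invert $z_1$ and $\tau_N$ invert $z_N$.

Call $F$ *invariant* if all $\tau_i$ fix it. Define the *wall* $H_{ij}=\{z_j=cz_i\}$.

**Lemma 1.** *$P_N$ is well defined and independent of $t$, and it spans the invariant rational vectors. It is regular at generic points of $H_{i,i+1}$, where it equals $\phi_iP_{N-2}$ in the remaining variables. It is nonnegative at $(1,\dots,1)$.*

*Proof.* The parameter $\omega$ gives positive weights, while $1$ forces the tile $00$ and $c$ forces $11$. Take $t=\omega$ and all $z_j=1$, except possibly $z_1=\omega$ or $(z_i,z_{i+1})=(\omega^{-1},\omega)$. Then $T$ is stochastic. With positive probability the types in the top row alternate, and then the new state does not depend on the old one. So 1 is a simple eigenvalue at these points. It is therefore simple generically, and also at generic points of $\{t=z_1\}$ and of $H_{i,i+1}$. The vector $P_N$ is regular at all such points.

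By (1), $R_i(z_{i+1}/z_i)$ slides through a row and exchanges $z_i,z_{i+1}$. Rotation invariance of the periodic $T$ is clear. In the strip, inverting $z_1$ or $z_N$ changes the parameters $(x,x')$ of an end column into $(c/x',c/x)$. In each colour this interchanges "both tiles have type 0" with "both tiles have type 1". These two configurations make the same connections, because the rows are joined. Hence $T$ commutes with every $\tau_i$, and $P_N$ is invariant.

At $t=z_1$ the first tile is $00$. So $T(z_1)$ is the product of exchanges that carries $z_1$ once around the circle, or to the right boundary and back. It therefore fixes every invariant vector. This gives uniqueness and independence of $t$.

Finally, $\gamma(x)=\alpha(c/x)$ gives $R_i(x)\phi_{i+1}=R_{i+1}(c/x)\phi_i$ term by term. Equivalently, $R_{i+1}(x/c)R_i(x)\phi_{i+1}=\phi_i$: a double arc passes through two adjacent tiles with parameters $x,x/c$. Thus $T\phi_i=\phi_iT$ on $H_{i,i+1}$. ∎

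**Lemma 2.** *At $(x_1,x_2)=(x,qx)$, with products over $l\ge3$,*
$$s_N=s_{N-2}\prod(x_l+cx),\qquad s'_N=cx\,s'_{N-2}\prod(x_l+cx),\qquad \chi_N=\chi_{N-2}\prod(\{x_l\}+\{cx\}).$$

*Proof.* The exponents in Weyl's numerator avoid one residue class modulo 3, namely $2$, $1$ and $0$ respectively. So the rows belonging to $x,qx,q^2x$ are dependent, and each character vanishes at $x_l=q^2x=-cx$. In addition, $\chi_N$ vanishes at $x_l^{-1}=-cx$ and $s'_N$ at $x=0$.

These zeros exhaust the degree in $x$, so it remains to compare leading terms as $x\to\infty$. For a shape $\kappa$, the leading term is $s_{(\kappa_1,\kappa_2)}(x,qx)$ times the character of shape $(\kappa_3,\kappa_4,\dots)$. Since $\kappa_1-\kappa_2\le1$, the first factor is $(cx)^{\kappa_1+\kappa_2}$. ∎

On $H_{ij}$ write $(z_i,z_j)=(\zeta,c\zeta)$ and
$$\mu(w)=\langle w,\zeta\rangle_L\langle c\zeta,w\rangle_R=\begin{cases}w^2+c\zeta^2&\text{(periodic)},\\ \{w^2\}+\{c\zeta^2\}&\text{(strip)}.\end{cases}\tag{3}$$
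Note that $\mu(c^2\zeta)=\mu(\zeta/c)=0$. By Lemma 2, $Z_N=gZ_{N-2}$ on $H_{ij}$, where
$$g=\prod_{l\ne i,j}\mu(z_l)\quad\text{(disc, strip)},\qquad g=c\zeta^2\prod_{l\ne i,j}\mu(z_l)^2\quad\text{(cylinder)}.$$
Moving $z_j$ leftwards until it is next to $z_i$ and applying Lemma 1 gives the **wall formula**
$$\Psi_N\big|_{H_{ij}}=g\;R_{j-1}(c\zeta/z_{j-1})\cdots R_{i+1}(c\zeta/z_{i+1})\;\phi_i\Psi_{N-2}.\tag{4}$$
It holds for $i<j$, and for $i<j<i+N$ in the periodic cases.

**Initial values.** For $N\le2$ there is one state and $\Psi_N=1$, except on the cylinder with $N=2$. There, labelling a pattern by its little arc,
$$3\Psi_{11}=\langle z_2,z_1\rangle(z_1+z_2),\quad 3\Psi_{22}=\langle z_1,z_2\rangle(z_1+z_2),\quad 3\Psi_{12}=3\Psi_{21}=\langle z_1,z_2\rangle\langle z_2,z_1\rangle .$$
Indeed, these components sum to $z_1^2+z_2^2$, and $3(\Psi_{12}+\Psi_{22})=(1+c^{-1})(z_1^2+cz_2^2)$. So the vector is invariant by (2). Parts (A) and (B) hold in all these cases.

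## 4. The nested components

This section uses the polynomiality and degree bound in (A), which are proved independently in Section 5.

### Proof of (B)

Define $Q=\Psi_\sigma/\Pi$. The state $\sigma$ has no little arc inside a block. So by (2), $Q$ is symmetric within each block. In the strip it is also invariant under inverting any variable of $u$ or $v$.

These symmetries carry each irreducible factor of $\Pi$ to a factor $\langle z_i,z_{i+1}\rangle$ at a position where $\sigma$ has no double arc. By (4), $\Psi_\sigma$ vanishes there. Hence $Q$ is a polynomial.

We use induction on $N$. After a rotation and a colour swap if necessary, $k\ge1$, and $k\ge2$ on the cylinder, where we put $v=u$. Apply (4) with $z_i=u_k=\zeta$ and $z_j=v_1=c\zeta$. The variables in between are those of $y$.

Expand the product in (4). Each colour receives a subword of $e_{j-1}\cdots e_{i+1}$.

- Red must receive the empty word, since the last generator applied would leave a little arc that $\sigma$ lacks.
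- Green must receive the full word, since the first omission would leave the inserted arc at a position before $j-1$.

So exactly one term contributes. Its factor for $w\in y$ is
$$(\alpha\gamma)(c\zeta/w)=\alpha(c\zeta/w)\,\alpha(w/\zeta)=\frac{\langle\zeta,w\rangle_L\langle w,c\zeta\rangle_R}{\mu(w)} .$$
Deleting the two little arcs leaves the nested state without $u_k$ and $v_1$. Let $Q'$ be its quotient. Cancelling the brackets of $\Pi$ by means of (3), we get
$$\frac{Q}{Q'}=\begin{cases}\prod_{a<k}(u_a-q\zeta)\prod_{b>1}(v_b+q\zeta)&\text{(disc)},\\[2pt] \frac13(\zeta+c\zeta)\prod_{1<a<k}(u_a^2+c\zeta^2)&\text{(cylinder)},\\[2pt] \prod_{a<k}(\{u_a\}-\{q\zeta\})\prod_{b>1}(\{v_b\}+\{q\zeta\})&\text{(strip)}.\end{cases}$$
On the cylinder we used $c\zeta^2/\langle c\zeta,\zeta\rangle=(\zeta+c\zeta)/3$.

The formulas in (B) satisfy the same recursions. For the characters, this is Lemma 2 with $(x,qx)=(c\zeta,-\zeta)$. In the Pfaffian, only terms pairing $\zeta$ with $c\zeta$ survive. This pair contributes $\zeta+c\zeta$, and every other variable $x$ contributes $(x-\zeta/c)(x-c^2\zeta)=x^2+c\zeta^2$. Extracting the top coefficient gives the case of odd $k$.

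By symmetry and induction, $Q$ and its claimed value agree at the following points.

- **Disc:** the $k$ points $u_k=v_b/c$. Both have degree $\le k-1$ in $u_k$.
- **Cylinder:** the $2k-2$ points $u_k=c^{\pm1}u_a$. Both have degree $\le 2k-3$ in $u_k$.
- **Strip:** the $2k'$ points $\{u_k\}=\{v_b^{\pm1}/c\}$. Both have degree $\le k'$ in $\{u_k\}$.

The bounds for $Q$ come from subtracting the degree of $\Pi$ from $d$. So the two are equal. ∎

### Proof of (C)

The values $Z_N(\mathbf 1)$ are the standard evaluations of Weyl's dimension formula; see [O, Theorem 1.2], [DZZ, (1.3)] and [D].

At $\mathbf 1$ every bracket equals 1 and $\Psi_\sigma\ge0$. So it remains to compute
$$f_n=|s_{2n}((-1)^n,1^n)|,\qquad h_N=|\chi_N((-1)^n,1^{n'})|.$$
Here exponents denote repetition, and $n=\lfloor N/2\rfloor$, $n'=\lceil N/2\rceil$ in $h_N$.

In Weyl's numerator, add and subtract the rows of $x$ and $-x$. The determinant splits according to the parity of the exponents. Letting all $x\to1$ gives
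$$f_n=2^{n-n^2}\prod_L\frac{\prod_{\ell<\ell'}(\ell'-\ell)}{0!\,1!\cdots(n-1)!},\qquad h_N=2^{n-2nn'}\prod_L\frac{\prod_\ell\ell\ \prod_{\ell<\ell'}(\ell'^2-\ell^2)}{1!\,3!\cdots(2|L|-1)!}.$$
Here $\ell,\ell'\in L$, and $L$ runs over the two parity classes of the exponents. These are the first $2n$ terms of $0,1,3,4,\dots$ for $f_n$, and the first $N$ terms of $1,2,4,5,\dots$ for $h_N$.

The new differences in $f_{n+1}$ are the even numbers among $3j-1,3j,3j,3j+1$, for $1\le j\le n$. For $N=2r+\epsilon$ with $\epsilon\in\{1,2\}$, the new exponent in $h_N$ is $\ell=3r+\epsilon$. The rest of its class is $|\ell-6j|$, $1\le j\le r$. Therefore
$$\frac{f_{n+1}}{f_n}=\frac{3^{\lfloor n/2\rfloor}\lfloor n/2\rfloor!\,\lfloor(3n+1)/2\rfloor!}{n!^2},\qquad \frac{h_N}{h_{N-1}}=\frac{3^r\,r!}{\epsilon\,(2r+1)!}\prod_{j=0}^r(3j+\epsilon).$$
The second formula gives
$$\frac{h_{2n}}{h_{2n-2}}=\frac{3^{n-2}(n-1)!\,(3n)!}{2n\,(2n-1)!^2},\qquad \frac{h_{2n+1}}{h_{2n-1}}=3^{n-1}\frac{n!\,(3n+1)!}{(2n)!\,(2n+1)!}.$$
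By the product formulas in [K], these are the successive ratios of $A(n;3)$, $A_V(2n+1;3)$ and $3^{n(n-1)/2}A(n+1)$. All initial values are 1, so these numbers equal $f_n$, $h_{2n}$ and $h_{2n+1}$. ∎

## 5. The sum rule

We interpolate (4) by a polynomial and show that this polynomial is invariant. Let $N\ge3$, and assume that $\Psi_{N-2}$ is a polynomial of the stated degree. In the strip, take $N$ even until Step 6. We use the following walls.

| geometry | walls | number $M$ involving a given variable |
|---|---|---|
| disc | $H_{ij}$, $i<j$ | $d+1$ |
| cylinder | $H_{ij}$, $i\ne j$ | $d$ |
| strip | $H_{ij}$ and $H^-_{ij}=\{z_j^{-1}=cz_i\}$, $i<j$ | $d+2$ |

### Step 1. The restrictions to walls are polynomials

In (4), the denominator of $R(c\zeta/z_l)$ divides $\mu(z_l)$. For $H_{ij}^-$, first carry $z_j$ to the right end and invert it. This adds denominators $1+c\zeta^2z_l^2$, which cancel against the other factor of $\mu(z_l)$.

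Since $R$ is finite at $0$ and $\infty$, the restriction of $\Psi_N$ to each wall is a polynomial of degree $\le2d$ in $\zeta$ and $\le d$ in the other variables. Homogenising in each variable, we regard it as a form on the wall $(\mathbb P^1)^{N-1}\subset(\mathbb P^1)^N$.

### Step 2. The restrictions agree

Let $Y$ be a component of the intersection of two walls. By invariance we may exchange neighbouring variables whose ratio is nonconstant on $Y$, since $R$ is then generically regular and invertible. In the strip we may also invert $z_N$. These moves keep both walls in our list.

Suppose first that the two walls involve the same pair of variables.

- On the cylinder, $Y$ is $\zeta=0$ or $\zeta=\infty$. Both forms vanish there, because $g$ is divisible by $\zeta$ and has degree $2d-2$ in $\zeta$.
- In the strip, $z_j=\pm1$ on $Y$. Move $z_j$ to the right end. Then $\tau_N$ swaps the two walls and fixes $Y$ pointwise.

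Otherwise, each variable is on $Y$ a constant multiple of a free parameter or of its inverse. In the strip, repeatedly move the rightmost inverse to the end and invert it. This eliminates the walls $H^-$. Three cases remain.

- **Four distinct indices.** Make each pair adjacent. By Lemma 1, both restrictions give $Z_NP_{N-4}$ with two double arcs inserted.
- **$H_{ij},H_{il}$ or $H_{ji},H_{li}$.** Then $z_j=z_l$ on $Y$. Make these two variables adjacent. Their exchange swaps the walls, and $R(1)=1$.
- **$H_{ij},H_{jl}$.** Both restrictions vanish, through the factors $\mu(c^2\zeta)$ and $\mu(\zeta/c)$ respectively. These factors survive the cancellation in Step 1: on the cylinder they are squared, and otherwise $i<j<l$, so the third variable is not crossed.

### Step 3. Newton interpolation

Put $D=\max(d,M-1)$. *There is a polynomial vector $G$, of degree $\le D$ in each variable, that equals $\Psi_N$ on every wall.* In the strip $D=d+1$, and we allow exponents in $[-d/2,d/2+1]$.

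Suppose $G$ is correct on some walls, with bihomogeneous equations $E_1,\dots,E_r$. Let $H$ be another wall, involving $z_i,z_j$. On $H$ the $E_a$ are square-free and pairwise coprime. Indeed, a second wall on the same pair gives a quadratic with distinct roots. A wall involving $z_i$ and a third variable relates that variable to $\zeta^{\pm1}$ by an odd power of $c$, whereas a wall involving $z_j$ does so by an even power.

By Step 2, therefore, $(\Psi_N-G)|_H=E_1\cdots E_r\,B$ for some form $B$ on $H$. Let $r_l$ count the $E_a$ that involve $z_l$. Then $B$ has degree $(D-r_i)+(D-r_j)$ in $\zeta$ and degree $D-r_l$ in each other variable. Since $r_i,r_j\le M-1\le D$, it extends monomial by monomial to a form of degree $D-r_l$ in every $z_l$.

Adding $E_1\cdots E_rB$ to $G$ makes it correct on $H$ as well. Induction gives the claim.

### Step 4. The disc and the even strip

Let $\tau$ be one of $\tau_1,\dots,\tau_{N-1}$, or $\tau_N$ in the strip. Choose a variable $z_l$ that $\tau$ does not touch. Then $\tau$ permutes the $M$ walls involving $z_l$, so $\tau G-G$ vanishes on them. Its degree in $z_l$ is less than $M$, so $\tau G=G$.

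In the strip, $\tau_N$ now excludes the exponent $d/2+1$ of $z_N$, and the exchanges transfer this bound to every variable. So $G$ has degree $\le d$ in both geometries.

Next, $\tau_0G-G$ vanishes on all walls not involving $z_1$. The product $E$ of their equations has degree $d$ in each of $z_2,\dots,z_N$. Hence $\tau_0G-G=E\,B(z_1)$, up to a monomial in the strip.

Set $(z_1,z_2,z_N)=(x,cx,x/c)$ and leave the other variables generic. Then $E\ne0$, and (4) shows that both $G$ and $\tau_0G$ vanish:

- for $G$, use $H_{12}$ and the factor $\mu(z_N)$;
- for $\tau_0G=\rho G(z_2,\dots,z_N,z_1)$ in the disc, use $H_{N-1,N}$ and the factor $\mu(z_2)$;
- for $\tau_0G=G(z_1^{-1},z_2,\dots,z_{N-1},z_N^{-1})$ in the strip, use $H_{1N}$ and the factor $\mu(z_2)=\{c^2x^2\}+\{cx^{-2}\}=0$. The $R$-matrices in (4) have nonconstant arguments here, so they are finite.

Thus $B=0$ and $G$ is invariant. By Lemma 1, $G$ is $P_N$ times the sum of its components. That sum agrees with $Z_N$ at $M>d$ values of $z_1$. Hence $G=\Psi_N$.

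### Step 5. The cylinder

Here $M=d$, so $G$ can be altered by $\Delta\xi$, where $\Delta=\prod_{i\ne j}\langle z_i,z_j\rangle$ and $\xi$ is a constant vector. We must find the right $\xi$. Since $\Psi_N$ is homogeneous of the same degree as $\Delta$, we may take $G$ homogeneous of that degree. By averaging, we also take it invariant under rotation and under the colour swap.

**One exchange.** Write $(z,w)=(z_i,z_{i+1})$ and project onto an eigenspace in (2). The polynomial
$$\lambda(w,z)G(\dots z,w\dots)-\lambda(z,w)G(\dots w,z\dots)$$
vanishes on all walls, since the same expression in $\Psi_N$ is zero. By degrees, it is $\Delta$ times an antisymmetric form in $z,w$ alone, of degree $\deg\lambda\le2$. Such a form is a constant vector times $\lambda(w,z)-\lambda(z,w)$.

Hence there is a unique $\xi_i\in\ker a_ib_i$ such that $\tau_i$ fixes $G-\Delta\xi_i$. Moreover, $\tau_i$ fixes $G-\Delta\xi$ exactly when $\xi-\xi_i\in\operatorname{im}\phi_i$. Let $I(\sigma)$ be the set of positions at which a state $\sigma$ has no double arc. We need to show:
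$$\text{for every state }\sigma,\text{ the coordinate }\xi_i(\sigma)\text{ is the same for all }i\in I(\sigma).\tag{5}$$

We will use one evaluation twice. Let $\bar B$ denote a vector $B$ summed over its red pattern. By (2), this summation turns $R_i(q^2)$ into $e_i$. Put $z^*=(1,q^2,q,z_4,\dots,z_N)$, where $\Delta\neq0$ and $Z_N=0$. For $i=1,2$ it follows that
$$\text{if $B$ is a polynomial fixed by }\tau_i,\text{ then }\bar B(z^*)\in\operatorname{im}e_i.\tag{6}$$

**Two exchanges.** Define affine maps $\tilde R_i(x)\xi=\xi_i+R_i(x)(\xi-\xi_i)$. The function $G/\Delta$ satisfies the exchange relations with $\tilde R_i$ in place of $R_i$. Affine maps with the same linear part coincide if they agree at one point. So the $\tilde R_i$ satisfy (1), and they commute for nonadjacent indices.

Now $\tilde R_i(c)$ is a projection onto $\xi_i+\operatorname{im}\phi_i$, and the images of commuting projections meet. Therefore $\xi_i(\sigma)=\xi_j(\sigma)$ for nonadjacent $i,j\in I(\sigma)$.

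This proves (5) for $N\ge5$. Given $i,i+1\in I(\sigma)$, compare both with $i+3$ if it lies in $I(\sigma)$. If it does not, then $i+2$ and $i+4$ do, and we use the chain $i,\ i+2,\ i+4,\ i+1$.

**The sizes $N=3,4$.** Let $\nu$ be the pattern whose only little arc is at $N$. For $i<N$, let $\eta_i=\xi_i(\cdot,\nu)$ be the part of $\xi_i$ with green pattern $\nu$. If $N=4$, then $\eta_1=\eta_3$ by nonadjacency.

On these coordinates $R_i$ acts as $\alpha(1+\gamma e_i)$, which vanishes at $c$. For $i\le N-2$, relation (1) with $(x,y)=(\omega^{-1},c)$ therefore gives $\tilde R_{i+1}(\omega)\eta_i=\tilde R_i(\omega)\eta_{i+1}$. At $\omega$ we have $\alpha=\gamma$ and $1-2\alpha=2\alpha^2$, so this reads
$$(e_i+e_{i+1})(\eta_i-\eta_{i+1})=2(\eta_i-\eta_{i+1}).$$
Thus $\eta=\eta_1-\eta_2$ is fixed by the stochastic matrix $(e_1+e_2)/2$ if $N=3$, or by $(e_1+2e_2+e_3)/4$ if $N=4$. This matrix has a unique stationary distribution, because $e_1$, respectively $e_1e_3$, sends all patterns to the same one. By (6), the coordinates of $\eta_1$ and of $\eta_2$ have the same sum, $\bar G_\nu(z^*)/\Delta(z^*)$. Hence $\eta=0$.

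By symmetry, whenever one colour of $\sigma$ has its only little arc at $l$, the $\xi_i(\sigma)$ with $i\ne l$ agree. If $l\in I(\sigma)$, then $\xi_l(\sigma)$ agrees with them too: use the other colour if $N=3$, and position $l+2$ if $N=4$.

For $N=4$ there remain the states made from the patterns $(12)(34)$ and $(23)(41)$, each with two little arcs. If the colours are equal, $I(\sigma)$ has no adjacent positions. If they differ, rotation acts on $\sigma$ as the colour swap, so $\xi_{i+1}(\sigma)=\xi_i(\sigma)$. This completes the proof of (5).

**Normalisation.** The common values in (5) define a rotation-invariant $\xi$, and $B=G-\Delta\xi$ is invariant. Its components sum to $Z_N+\theta\Delta$ for some constant $\theta$. By (6), $\bar B(z^*)\in\operatorname{im}e_1\cap\operatorname{im}e_2=0$. Hence $\theta=0$, and $B=\Psi_N$ by Lemma 1.

### Step 6. The odd strip

Identify patterns of odd size $N$ with patterns of size $N+1$ by attaching the unpaired line to site $N+1$. The degree $d$ is the same for both sizes. Let $G$ be the coefficient of $w^{d/2}$ in $\Psi_{N+1}(z_1,\dots,z_N,w)$.

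Its components sum to $Z_N$, since the leading coefficient of $\chi_{N+1}$ is $\chi_N$. It inherits invariance under $\tau_0,\dots,\tau_{N-1}$. Finally,
$$\Psi_{N+1}(\dots,z_N,w)=R_N(w/z_N)\,R_N\big(1/(wz_N)\big)\,\Psi_{N+1}(\dots,z_N^{-1},w),$$
and the matrix tends to $R_N(\infty)R_N(0)=1$ as $w\to\infty$. So $G$ is invariant, and $G=\Psi_N$.

### Step 7. Coprimality

Let $\nu$ be a maximally nested pattern. Its little arcs cut the sites into one or two blocks. The polynomial $\bar\Psi_\nu=\sum_\pi\Psi_{\pi,\nu}$ is nonzero by (4) and induction.

By (2) and the symmetry argument of Section 4, $\bar\Psi_\nu$ is divisible by $z_i^2+cz_j^2$ whenever $i$ precedes $j$ in a block. In the strip it is also divisible by the images of these factors under inverting $z_i$ (left block) or $z_j$ (right block). These factors exhaust the degree $d$ in every variable of a largest block. Each variable lies in a largest block for some $\nu$.

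So an irreducible common factor of the components would divide some $z_i^{\pm2}+cz_j^{\pm2}$. It would also divide $Z_N$, which Lemma 2 rules out. This proves (A), and with it the theorem. ∎

## 6. Two by-products

**Integrality.** In the disc and the strip, Steps 1 and 3 divide only by binomials whose coefficients are units of $\mathbb Z[c]$. So $\Psi_N$ has coefficients in $\mathbb Z[c]$. Its components at $\mathbf 1$ are real, hence integers. This proves the odd-size part of Conjecture 1 of [BGN], with the nested component in the role of the conjecturally smallest one.

**The cylinder numbers.** The values $p_{2n}(\mathbf 1)=2,22,1244,\dots$ were left unidentified in [C]. Up to a sign, a monomial and squaring of the variables, $p_{2n}$ is Kuperberg's Pfaffian $A^{(2)}_{QT}$ at $a=e^{\mathrm i\pi/6}$, as defined in [O, §2]. So these values are the factors $A^{(2)}_{QT}(4n;3)$ in the 3-enumeration of quarter-turn symmetric ASMs [K].
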